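# Jiang–Su stability of higher-rank graph algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be the $C^*$-algebra of a finitely aligned $k$-graph, and suppose that all its ideals are gauge-invariant. We prove that $A$ absorbs the Jiang–Su algebra $\mathcal Z$ if and only if it has no elementary subquotient. In particular, every simple non-elementary $k$-graph algebra is classifiable. We also prove that the type semigroup of every finitely aligned $k$-graph is almost unperforated.

## 1. Introduction

Let $\Lambda$ be a finitely aligned $k$-graph. Sims [S] showed that the quotients of $C^*(\Lambda)$ by gauge-invariant ideals are relative Cuntz–Krieger algebras. He also showed that every relative algebra $C^*(\Lambda;\mathcal E)$ is stably a crossed product of an AF algebra by $\mathbb Z^k$, and hence is nuclear and satisfies the UCT.

Modern classification also requires $\mathcal Z$-stability, that is, $A\cong A\otimes\mathcal Z$. An evident obstruction is an *elementary subquotient*: an ideal of a quotient that is isomorphic to the compact operators on a nonzero Hilbert space.

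**Theorem A.** *Let $A$ be $C^*(\Lambda)$, or more generally $C^*(\Lambda;\mathcal E)$, and suppose that every ideal of $A$ is gauge-invariant. Then $A$ is $\mathcal Z$-stable if and only if it has no elementary subquotient.*

For $C^*(\Lambda)$, the hypothesis holds under condition (D) of [S]. It allows infinitely many ideals and any mixture of finite and infinite subquotients.

**Corollary B.** *If $C^*(\Lambda)$ is simple and non-elementary, then it is $\mathcal Z$-stable and has nuclear dimension at most one. Its nonzero unital corners are classified by K-theory and traces.*

**Theorem C.** *For every $\Lambda$ and $\mathcal E$, the type semigroup of the groupoid of $C^*(\Lambda;\mathcal E)$ is almost unperforated.*

### Previous results

*Rank one.* Graph algebras have finite nuclear dimension. This is due to Faurot–Schafhauser [FS] under Condition (K), and to Evington–Faurot–Schafhauser [EFS] in general. The preprint [OA] shows that finite nuclear dimension implies $\mathcal Z$-stability in the absence of elementary subquotients. Together these cover Theorem A for $k=1$.

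*Higher rank.* For row-finite $k$-graphs, Pask [P] obtains $\mathcal O_\infty$-stability for purely infinite algebras of topological dimension zero. He also states a $\mathcal Z$-stability result under chain conditions on ideals. Theorem A requires neither pure infiniteness nor chain conditions.

*Type semigroups.* Pask–Sierakowski–Sims [PSS] proved the stably finite/purely infinite dichotomy for simple $k$-graph algebras under the assumption of almost unperforation; see also [RS]. For *minimal* amenable ample groupoids, that assumption was recently established by Elek–Timár [ET] and Liu–Ma–Wu [LMW], following Glasner–Liu [GL]. The paper [LMW] also treats fibrewise supramenable groupoids. Theorem C assumes neither minimality nor supramenability.

*The simple case.* Comparison for a groupoid does not by itself give $\mathcal Z$-stability. Hirshberg–Wu [HW] constructed minimal topologically free Cantor actions of amenable groups whose crossed products are not $\mathcal Z$-stable. In the presence of invariant measures, the established routes use almost finiteness or principality [K, ET, TZ], and these force the isotropy to be null. For a simple $2$-graph algebra, almost every path can have nontrivial isotropy (Example 7.1). Corollary B includes this case.

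The preprint [OA] also proves that separable nuclear $\mathcal Z$-stable algebras have nuclear dimension at most one. Granting this, the same bound holds for all the $\mathcal Z$-stable algebras in Theorem A. None of our proofs depends on these recent preprints. We do not treat algebras with ideals that are not gauge-invariant.

### Method

As in [S], the gauge grading has a locally finite core, and this structure persists in every gauge-invariant quotient. Local finiteness and the polynomial growth of $\mathbb Z^k$ give Theorem C (§3). The grading identifies isotropy at different points, which lets us build almost central matrix units without freeness (§4). Aperiodicity in every quotient makes these matrix units full in the relevant ideals (§5). An explicit formula absorbs the remainder (§6).

The augmenting paths in §3 follow Hopcroft–Karp, Elek–Lippner and Downarowicz–Zhang [DZ]. The greedy tiling follows Ornstein–Weiss and Connes–Feldman–Weiss. Matrix units are built from tiles in [K], and §6 is an explicit form of Matui–Sato's property (SI) [MS].

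## 2. Conventions and quoted results

Throughout, $G$ is a second countable Hausdorff ample groupoid with unit space $X$. It carries a continuous homomorphism $c:G\to\Gamma$ to a discrete abelian group, called the *degree*, whose kernel $R$ is principal. Thus

$$\text{an arrow is determined by its source, range and degree.}\tag{2.1}$$

We call $R$ *AF* if every compact subset of $R$ lies in a compact open subgroupoid of $R$. Such a subgroupoid is a finite disjoint union of products of a compact open set with a finite full equivalence relation. We call $G$ *strongly effective* if, for each closed invariant $\Omega\subseteq X$, the interior of the isotropy of $G|_\Omega$ is $\Omega$.

"Bisection" means compact open bisection. A bisection is *homogeneous* if $c$ is constant on it. For $C\subseteq G$ and $F\subseteq X$, the product $CF$ is the set of arrows of $C$ with source in $F$, and $C\cdot F=r(CF)$. For a bisection $S$, the set $Sx$ is one arrow or empty. The condition $Sx=S'x$ is clopen in $x$, whereas $S\cdot x=S'\cdot x$ is only closed.

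The *type semigroup* $\operatorname{Typ}(G)$ is $C_c(X,\mathbb N)$ modulo the relation $\sum 1_{s(S_i)}\sim\sum1_{r(S_i)}$, for finite families of bisections [RS]. We have $[f]\le[g]$ exactly when $f=\sum1_{s(S_i)}$ and $\sum 1_{r(S_i)}\le g$ for some such family. It is *almost unperforated* if $(n+1)x\le ny$ implies $x\le y$.

A *functional* is a monoid homomorphism $\mu:\operatorname{Typ}(G)\to[0,\infty]$. If $Y$ is compact open and $0<\mu(Y)<\infty$, then $\mu/\mu(Y)$ defines an invariant probability measure for $G|_Y$.

For compact open $B\subseteq A$, we say that $B$ is *full in* $A$ if every orbit meeting $A$ meets $B$. By compactness, $[A]\le m[B]$ then holds for some $m$.

We use the following published results.

**(Q1)** [BO, §5.6] The groupoid $G$ is amenable if and only if $C_r^*(G)$ is nuclear. Suppose $G$ is amenable and $X$ is compact. For compact $K\subseteq G$ and $\varepsilon>0$, there is a compactly supported, locally constant $\xi:G\to[0,1]$ with
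$$\sum_{r(g)=x}\xi(g)=1\quad(x\in X),\qquad \sum_{r(g)=s(\gamma)}|\xi(g)-\xi(\gamma g)|\le\varepsilon\quad(\gamma\in K).$$
To obtain this form, approximate the usual function by a locally constant one and normalise.

**(Q2)** [OPR, Proposition 2.1] Suppose $x\le my$ for some $m$, and $\mu(x)<1$ for every functional with $\mu(y)=1$. Then $(n+1)x\le ny$ for some $n$.

**(Q3)** [W, Proposition 2.3] A separable unital $C^*$-algebra $A$ is $\mathcal Z$-stable if the following holds for every $n$. There are completely positive contractive order zero maps $\varphi:M_n\to A$ and elements $v\in A$ with
$$v^*v=1-\varphi(1),\qquad\varphi(E_{11})v=v,$$
such that $v$ and the image of the unit ball of $M_n$ commute with any prescribed finite set up to any prescribed error.

**(Q4)** [TW] For separable algebras, $\mathcal Z$-stability passes to hereditary subalgebras, quotients and inductive limits.

## 3. Almost unperforation

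**Theorem 3.1.** *If $R$ is AF, then $\operatorname{Typ}(G)$ is almost unperforated.*

In the next two lemmas, $A,B\subseteq X$ and $C\subseteq BGA$ are compact open.

**Lemma 3.2.** *Suppose $R$ is AF, $q\ge1$ and $|c(C)|\le q$. If $|C\cdot F|\ge q^2|F|$ for every finite $F\subseteq A$, then $[A]\le[B]$.*

*Proof.* Put $C_p=C\cap c^{-1}(p)$. Choose compact open subgroupoids $E,E'\subseteq R$, with unit spaces $A,B$, such that $C_p^{-1}C_p\subseteq E$ and $C_pEC_p^{-1}\subseteq E'$ for all $p$. For each $E$-class $\omega$, the set $C_p\cdot\omega$ lies in one $E'$-class. For fixed $p$, these sets are pairwise disjoint.

Order $c(C)$, and let $p(\omega)$ be the first $p$ with $|C_p\cdot\omega|\ge q|\omega|$. By (2.1), $|C_p\cdot\omega|=|C_pEx|$ for $x\in\omega$. So $p(\omega)$ is locally constant in $x$, and we can choose $\gamma(x)\in C_{p(\omega)}Ex$ continuously.

Fix an $E'$-class $\omega'$. For each $p$, the classes $\omega$ with $p(\omega)=p$ and $C_p\cdot\omega\subseteq\omega'$ have total size at most $|\omega'|/q$. Hence at most $|\omega'|$ points $x$ satisfy $r(\gamma(x))\in\omega'$.

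Transport $1_A$ along $\gamma$ and then to a clopen transversal of $E'$. Transport $1_B$ to the same transversal. The first resulting function is at most the second. ∎

Regard $C$ as the edge set of a bipartite multigraph on $A\sqcup B$. A bisection $M\subseteq C$ is a matching. Direct the edges of $M$ towards $A$ and all other edges towards $B$. An *augmenting walk* is a directed walk from an unmatched vertex of $A$ to an unmatched vertex of $B$.

**Lemma 3.3.** *For every $\ell$, some bisection $M\subseteq C$ has no augmenting walk of length less than $\ell$.*

*Proof.* For $\ell=1$, take $M=\emptyset$. Suppose $M$ works for $\ell$. The augmenting walks of length $\ell$ form a compact space $\mathcal P$, on which each vertex map is a local homeomorphism. Each such walk has distinct vertices, because it cannot be shortened. So $\mathcal P$ is covered by finitely many clopen sets, each consisting of pairwise vertex-disjoint walks.

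Go through these sets in order, keeping the walks disjoint from those already kept. This gives a maximal disjoint family, which is clopen. Reverse all its edges to obtain a new bisection $M'$.

Let $\rho$ be the directed distance, for $M$, from the unmatched part of $A$. Along a reversed edge $\rho$ decreases by one, and along any other edge it increases by at most one. An $M'$-augmenting walk starts at $\rho=0$ and ends at $\rho\ge\ell$. If its length is at most $\ell$, it therefore uses no reversed edge and belongs to $\mathcal P$.

By maximality, this walk meets a kept walk at some vertex. That vertex is $M'$-matched by a reversed edge, and every $M'$-augmenting walk through it uses that edge. This is a contradiction. ∎

*Proof of Theorem 3.1.* Replacing $G$ by its product with the full equivalence relation on $\mathbb N$ preserves the hypothesis and the type semigroup. So it suffices to show that $(n+1)[A]\le n[B]$ implies $[A]\le[B]$ for compact open sets $A,B$.

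Let $C$ be the union of $d$ homogeneous bisections witnessing the inequality. Counting arrows gives
$$(1+1/n)|F|\le|C\cdot F|\le d|F|\qquad(F\subseteq A\text{ finite}).$$
Put $N=n+2$ and $\lambda=(1+1/n)(1-1/N)>1$. Choose $t$ so large that $q=(2t+3)^d$ satisfies
$$\lambda^t\ge Nqd+N(1+Nq)q^2.\tag{3.1}$$

*Reserving part of $B$.* Let $J=B\cup CC^{-1}$. Choose a compact open subgroupoid $E\subseteq R$, with unit space $B$, containing $R\cap J^{2t}$. Split each $E$-class continuously into blocks of size $N$ and fewer than $N$ singletons. Let $E_0\subseteq E$ be the resulting subrelation, $B_1$ the union of the blocks, and $B_0=B\setminus B_1$. Let $O\subseteq B_1$ be a clopen set containing one point of each block.

Then $C'=(B\setminus O)E_0C$ satisfies $|C'\cdot F|\ge\lambda|F|$. Take a matching $M\subseteq C'$ with no augmenting walk of length less than $2t$. Put $A_0=A\setminus s(M)$. It suffices to prove $[A_0]\le[O]$.

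*Expansion.* Let $F_0\subseteq A_0$ be finite, and put $F_{j+1}=M^{-1}C'\cdot F_j$. For $j<t$, each point of $C'\cdot F_j$ is reached from $F_0$ by a directed walk of length at most $2j+1$, so it is matched. Thus $|F_{j+1}|=|C'\cdot F_j|\ge\lambda|F_j|$.

Put $H=(E_0J)^tC$ and $\Omega=H\cdot F_0$. Since $H\supseteq C'(M^{-1}C')^{t-1}$, we get $|\Omega|\ge\lambda^t|F_0|$. Both $c(H)$ and $c(J^t)$ have at most $q$ elements.

*Counting reserved points.* Let $u=|\Omega\cap O|$, so that $|\Omega\cap B_1|=Nu$. Each $y\in\Omega\cap B_0$ ends a walk in $\Omega$ that starts in $C\cdot F_0$ and has $t$ steps in $J$ and $t$ steps in $E_0$. Let $y_0$ be the last point of this walk in $B_1$, or its first point if there is none. All later $E_0$-steps are trivial, so $y\in J^t\cdot y_0$.

Points reached from $y_0$ by arrows of $J^t$ of equal degree are $E$-equivalent. Hence $|B_0\cap J^t\cdot y_0|\le Nq$, and
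$$\lambda^t|F_0|\le|\Omega|\le Nu+Nq\,(d|F_0|+Nu).$$
By (3.1), $u\ge q^2|F_0|$. Lemma 3.2, applied to $OHA_0$, gives $[A_0]\le[O]$. ∎

## 4. Matrix units that are central in measure

In §§4–5, $X$ is compact. A *test set* is a finite set $\mathcal S$ of homogeneous bisections that contains $X$ and is closed under inversion. Write $\mathcal S^t$ for the set of $t$-fold products, and $\mathcal S\cdot N=\bigcup_{S\in\mathcal S}S\cdot N$. For clopen $Y$, put $\mathcal S_Y=\{YSY:S\in\mathcal S\}$, a test set for $G|_Y$.

An *$n$-frame* is a family of bisections $(e_{ab})_{a,b=1}^n$ such that the $e_{aa}$ are disjoint subsets of $X$, $e_{ab}^{-1}=e_{ba}$, and $e_{ab}e_{bc}=e_{ac}$. Its support is $|e|=\bigcup_a e_{aa}$. The *class* of $x\in e_{bb}$ is $\{e_{ab}\cdot x:a\le n\}$.

Call $x\in|e|$ *good* if
$$Se_{ab}x'=e_{ab}Sx'$$
for all $S\in\mathcal S$, all $a,b$, and all $x'$ in the class of $x$. The good points form a clopen union of classes, denoted $Q(e,\mathcal S)$. Three properties follow from the definition.

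- **(G1)** A good class either misses $s(S)$ or is mapped by $S$ onto a class, with indices preserved. In particular, if a clopen set $A\subseteq X$ belongs to $\mathcal S$, then each good class lies in $A$ or misses it.
- **(G2)** Good points remain good when we add a frame with disjoint support.
- **(G3)** The sets $Q_t=Q(e,\mathcal S^t)$ decrease, and $\mathcal S\cdot Q_{t+1}\subseteq Q_t$.

For (G3), take $W\in\mathcal S^t$ and cancel the arrow $Sx'$ in $We_{ab}Sx'=WSe_{ab}x'=e_{ab}WSx'$.

**Proposition 4.1.** *Suppose $G$ is amenable and all its orbits are infinite. For every $\mathcal S$, $n$ and $\delta>0$, there is an $n$-frame $e$ with $\mu(X\setminus Q(e,\mathcal S))\le\delta$ for all invariant probability measures $\mu$.*

We begin with two general lemmas.

**Lemma 4.2 (patching).** *Let $U_1,\dots,U_J$ be disjoint clopen sets with union $U$, and put $Y_j=X\setminus\bigcup_{i<j}U_i$. Let $e^j$ be an $n$-frame supported in $U_j$. Put*
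$$e=\bigcup_je^j,\qquad N=\bigcup_j\big(U_j\setminus Q(e^j,\mathcal S_{Y_j})\big).$$
*For every functional $\mu$ and every clopen $A\subseteq X$ belonging to $\mathcal S$,*
$$\mu\big((A\cap U)\setminus Q(e,\mathcal S)\big)\le n\,\mu(A\cap\mathcal S\cdot N).$$

*Proof.* Let $\omega\subseteq U_j$ be a class missing $\mathcal S\cdot N$. Suppose some $z\in\mathcal S\cdot\omega$ lies in $U_i$ with $i<j$. Then an element of $\mathcal S_{Y_i}$ moves $z$ out of $U_i$. By (G1), $z\in N$, which is a contradiction. So $S$ and $Y_jSY_j$ agree on $\omega$, and $\omega$ is good.

Every other point of $U$ lies in $N$, or in a class outside $N$ that meets $\mathcal S\cdot N$. Such a class has $n$ points and either lies in $A$ or misses it. The estimate follows. ∎

Let $Z\subseteq X$ be compact. An *$\ell$-column* in $Z$ consists of a relatively clopen base $Z'\subseteq Z$ and bisections $B_1,\dots,B_\ell$ defined on $Z'$, whose *levels* $B_a\cdot Z'$ are disjoint subsets of $Z$.

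**Lemma 4.3.** *Suppose $Z\cap B\cdot Z$ is relatively clopen in $Z$ for every bisection $B$. Then there is a sequence of disjoint $\ell$-columns whose levels omit fewer than $\ell$ points of $Z$ from each orbit.*

*Proof.* By hypothesis, levels are relatively clopen, and any $\ell$ distinct points of $Z$ in one orbit have the form $B_1\cdot z,\dots,B_\ell\cdot z$ for some column. There are countably many columns. Go through them in order, shrinking each base to those $z$ for which no $B_a\cdot z$ has yet been used. No $\ell$ distinct points of one orbit can all remain unused. ∎

### Tiles and shapes

Assume the hypotheses of Proposition 4.1. For the rest of this section, $\mu$ ranges over invariant probability measures. If there are none, the proposition is vacuous.

Fix $\varepsilon>0$. Take $\xi$ from (Q1) for the set $\bigcup\mathcal S$, with error $\varepsilon/(2|\mathcal S|)$. Write its support $C$ as a union of $D$ bisections.

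Let $Y$ be any clopen set. Join $x,x'\in Y$ if $x'\in\mathcal S\cdot x$. For finite $F\subseteq Y$, let $\partial F$ be the set of points of $F$ with a neighbour in $Y\setminus F$. A *tile* is a nonempty connected $F\subseteq Y$ with $|F|\le D$ and $|\partial F|\le\varepsilon|F|$.

For finitely supported $f:Y\to[0,\infty)$, put
$$\partial f=\sum_{x\in Y}\ \max_{x'\sim x}\,(f(x)-f(x'))_+=\int_0^\infty|\partial\{f>t\}|\,dt.$$
Passing to a level set and then to a connected component shows:

**(T)** If $f\ne0$, $|\operatorname{supp}f|\le D$ and $\partial f\le\varepsilon\|f\|_1$, then $\operatorname{supp}f$ contains a tile.

**Lemma 4.4.** *If a clopen set $U$ meets every tile, then $\mu(U)\ge\mu(Y)/(2D^2)$.*

*Proof.* For $y\in X$ and $x\in Y$, put $f_y(x)=\sum_{g\in xGy}\xi(g)$. Then $\operatorname{supp}f_y\subseteq C\cdot y$ and $\|f_y\|_1\le D$. Invariance of $\mu$ lets us exchange the roles of $x$ and $y$, giving
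$$\int\|f_y\|_1\,d\mu(y)=\mu(Y),\qquad\int\partial f_y\,d\mu(y)\le\tfrac\varepsilon2\mu(Y).$$
So $Y^*=\{y:\partial f_y<\varepsilon\|f_y\|_1\}$ has measure at least $\mu(Y)/(2D)$. By (T), $Y^*\subseteq C^{-1}\cdot U$, which has measure at most $D\mu(U)$. ∎

A *shape* of size $m$, where $1\le m\le D$, consists of:

- bisections $W_1,\dots,W_m\in\mathcal S^D$;
- a set $I\subseteq\{1,\dots,m\}$ with $|I|\ge(1-\varepsilon)m$;
- for each $S\in\mathcal S_Y$, an injective partial map $\sigma_S$ from $I$ to $\{1,\dots,m\}$.

A point $z$ *realises* the shape if all $z_i=W_i\cdot z$ are defined and lie in $Y$, and the following holds for $i\in I$ and $S\in\mathcal S_Y$. We have $z_i\in s(S)$ exactly when $\sigma_S(i)$ is defined, and then $S\cdot z_i=z_{\sigma_S(i)}$. We do not require the $z_i$ to be distinct, so the realisations form a compact set.

There are finitely many shapes, and every tile with $m$ points is $\{z_1,\dots,z_m\}$ for a realisation of a shape of size $m$. Conversely:

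**(T′)** For every realisation, $\{z_1,\dots,z_m\}$ contains a tile.

Indeed, put $f=\sum_i1_{\{z_i\}}$. Injectivity of $\sigma_S$ gives $f(x)-f(S\cdot x)\le|\{i\notin I:z_i=x\}|$. So $\partial f\le\varepsilon m$, and (T) applies.

An *$\eta$-block* is a clopen set $U\subseteq Y$ with an $n$-frame $e$ supported in $U$ such that
$$\mu(U\setminus Q(e,\mathcal S_Y))\le\varepsilon\mu(U)+\eta\quad\text{for all }\mu.$$
By (G2), a disjoint union of blocks is a block, and the errors $\eta$ add. The next lemma deals with isotropy.

**Lemma 4.5.** *Fix a shape. Let $V\subseteq\bigcap_i s(W_i)$ be clopen, with the sets $W_i\cdot V$ disjoint and contained in $Y$. Let $Z$ be the set of realisations in $V$. For each $\eta>0$, there is an $\eta$-block $U$ with*
$$\bigcup_iW_i\cdot Z\subseteq U\subseteq\bigcup_iW_i\cdot V.$$

*Proof.* Call the homogeneous bisections $L=W_{\sigma_S(i)}^{-1}SW_i$ *loops*. Shrink $V$ around $Z$ so that every loop is defined on $V$, and so that for $x\in V$ and $i\in I$ we have $W_i\cdot x\in s(S)$ exactly when $\sigma_S(i)$ is defined. Then $Z$ is the set of points of $V$ fixed by all loops.

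Let $B$ be a bisection, and let $z\in Z\cap s(B)$ satisfy $B\cdot z\in V$. Then
$$B\cdot z\in Z\iff LBz=BLz\text{ for every loop }L.\tag{4.1}$$
For the forward implication, both arrows go from $z$ to $B\cdot z$. They have the same degree because $\Gamma$ is abelian, so (2.1) applies. For the converse, compare ranges. The right side of (4.1) is a clopen condition, so Lemma 4.3 applies to $Z$.

Choose $T$ with $2m/T\le\eta$, and use columns of height $nT$. The omitted set is compact and meets each orbit in a finite set. Since orbits are infinite, it is null for every $\mu$. By Dini's theorem on the compact set of invariant probability measures, it has a clopen neighbourhood $V_*\subseteq V$ with $\mu(V_*)\le1/T$ for all $\mu$.

Finitely many of the columns cover $Z\setminus V_*$. Denote their bases by $Z_\alpha$ and their bisections by $B_{\alpha ta}$, where $1\le t\le T$ and $1\le a\le n$.

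By (4.1), we can choose clopen neighbourhoods $V_\alpha^1\subseteq V$ of $Z_\alpha$ with two properties. The sets $B_{\alpha ta}\cdot V^1_\alpha$ are disjoint subsets of $V$, and $LB_{\alpha ta}y=B_{\alpha ta}Ly\neq\emptyset$ for all $y\in V^1_\alpha$ and all loops $L$. We also take $V^1_\alpha\subseteq s(B_{\alpha ta})$. Since loops fix $Z_\alpha$ pointwise, there are clopen sets
$$V_\alpha^1\supseteq\dots\supseteq V_\alpha^{T+1}\supseteq Z_\alpha,\qquad L\cdot V_\alpha^{t+1}\subseteq V_\alpha^t.$$
Define
$$e_{ab}=\bigcup_{i,\alpha,t}W_iB_{\alpha ta}V_\alpha^tB_{\alpha tb}^{-1}W_i^{-1},\qquad V'=V_*\cup\bigcup_{\alpha,t,a}B_{\alpha ta}\cdot V^t_\alpha,\qquad U=\bigcup_iW_i\cdot V'.$$
Then $e$ is a frame, and $U$ satisfies the required inclusions.

Fix $\alpha,t$, and write $g_{ia}(y)=W_iB_{\alpha ta}y$. We claim that the class $\{r(g_{ia}(y)):a\le n\}$ is good whenever $i\in I$ and $y\in V_\alpha^{t+1}$. If $\sigma_S(i)$ is undefined, the class misses $s(S)$. Otherwise let $j=\sigma_S(i)$, with corresponding loop $L$. For every $a$,
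$$Sg_{ia}(y)=W_jLB_{\alpha ta}y=g_{ja}(L\cdot y)\,(Ly).$$
Since $L\cdot y\in V^t_\alpha$, at $x=r(g_{ib}(y))$ both $Se_{ab}x$ and $e_{ab}Sx$ equal $g_{ja}(L\cdot y)(Ly)g_{ib}(y)^{-1}$. At the other points of the class, both are empty. This proves the claim.

The sets $W_i\cdot V'$ with $i\notin I$ have total measure at most $\varepsilon\mu(U)$. The other points of $U$ that are not good have measure at most
$$m\Big(\mu(V_*)+n\sum_{\alpha,t}\mu(V^t_\alpha\setminus V_\alpha^{t+1})\Big)\le\frac{2m}T,$$
because $nT\sum_\alpha\mu(V_\alpha^1)\le1$. ∎

**Lemma 4.6.** *For every $\eta>0$, some $\eta$-block meets every tile.*

*Proof.* Start with $U=\emptyset$ and go through the shapes in order of increasing size. We enlarge $U$ so that every realisation of the current shape has some $z_i\in U$.

When we reach a shape of size $m$, the set $U$ meets all tiles with fewer than $m$ points. Consider the compact set of realisations with no $z_i\in U$. By (T′), their points $z_1,\dots,z_m$ are distinct. So this compact set is covered by finitely many clopen sets $V$ as in Lemma 4.5.

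Take these sets in turn. Delete from $V$ the points $x$ for which some $W_i\cdot x$ lies in the current $U$. Apply Lemma 4.5 and add the resulting block to $U$. Use error $2^{-j}\eta$ at the $j$-th application overall. The process ends after finitely many steps. ∎

*Proof of Proposition 4.1.* The number $D$ does not depend on $Y$. Apply Lemma 4.6 successively to $Y_1=X$ and $Y_{j+1}=Y_j\setminus U_j$, for $J$ steps. By Lemmas 4.2 and 4.4, the union of the frames satisfies
$$\mu(X\setminus Q(e,\mathcal S))\le\Big(1-\frac1{2D^2}\Big)^J+n|\mathcal S|(\varepsilon+J\eta).$$
Choose $\varepsilon$ small, then $J$ large, then $\eta$ small. ∎

## 5. Control in every ideal

Without minimality, a set can be small in $X$ and still contain everything in $X$ that belongs to some ideal. We therefore need a relative version of Proposition 4.1.

In this section, $G$ is amenable and strongly effective, and no orbit has an isolated point. Then an orbit that meets an open set meets it in an infinite set. By Lemma 4.3 and compactness:

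**(F)** For each $n$, every clopen set $A$ supports an $n$-frame whose support is full in $A$.

**Proposition 5.1.** *Let $\mathcal A$ be a finite family of clopen sets. For every $\mathcal S$, $n$ and $\delta>0$, there is an $n$-frame whose good set $Q$ has the following properties for all $A\in\mathcal A$:*

1. *$A\cap Q$ is full in $A$;*
2. *$\mu(A\setminus Q)\le\delta\mu(A)$ for every functional $\mu$.*

**Lemma 5.2.** *Let $K\supseteq X$ be compact open in $G$, and let $A_1,\dots,A_p\subseteq X$ be clopen. There are disjoint clopen sets $B_i\subseteq A_i$, each full in $A_i$, such that $r$ is injective on $K(B_1\cup\dots\cup B_p)$.*

*Proof.* First consider one set $A$. The points with nontrivial isotropy in $K^{-1}K$ form a closed set $Z$. By strong effectiveness, $Z$ meets each orbit closure in a relatively nowhere dense set. So each orbit meeting $A$ meets $A\setminus Z$.

By compactness, some clopen $A'\subseteq A\setminus Z$ is full in $A$. Cover $A'$ by finitely many clopen sets $V\subseteq A'$ with $r$ injective on $KV$. Starting from $B=\emptyset$, successively add $V\setminus K^{-1}K\cdot B$ to $B$. At the end, $r$ is injective on $KB$ and $A'\subseteq K^{-1}K\cdot B$.

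For several sets, apply this to $A_1$ and $K'=K^{-1}K$, obtaining $B$. Partition $B$ into clopen pieces on which $\{i:K'\cdot x\text{ meets }A_i\}$ is constant. By (F), choose a $2$-frame with full support in each piece. Let $f$ be their union, and put $B_1=f_{11}$.

If $x\in B_1$ and $K'\cdot x$ meets $A_i$, then so does $K'\cdot(f_{21}\cdot x)$. The latter set misses $K'\cdot B_1$. So $A_i\setminus K'\cdot B_1$ is full in $A_i$. Continue by induction with these sets for $i\ge2$. ∎

**Lemma 5.3.** *For every test set $\mathcal W$ and every $n$, there is an $n$-frame $e$ such that $A\cap Q(e,\mathcal W)$ is full in $A$ for each clopen $A\subseteq X$ belonging to $\mathcal W$.*

*Proof.* Partition $X$ into clopen sets $P$ on which the truth values of $Wx=\emptyset$ and $Wx=W'x$ are constant, for all $W,W'\in\mathcal W$. Each such $A$ is a union of parts. Take $B_P\subseteq P$ from Lemma 5.2 with $K=\bigcup\mathcal W$. By (F), choose $n$-frames $f^P$ with full support in $B_P$. Put
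$$e_{ab}=\bigcup_{P,\ W\in\mathcal W}Wf^P_{ab}W^{-1}.$$
A point $W\cdot x$ with $x\in|f^P|$ determines the arrow $Wx$. If $Wx=W'x$, the same equality holds throughout the class of $x$. Hence $e$ is a frame. For $x\in|f^P|$ we have $We_{ab}x=Wf^P_{ab}x=e_{ab}Wx$, so $x$ is good. ∎

**Lemma 5.4 (trimming).** *Let $f$ be an $nT$-frame supported in a clopen set $Y$, and put $Q_t=Q(f,(\mathcal S_Y)^t)$. There is an $n$-frame $e$ in $Y$ with $Q_T\subseteq|e|$ and $Q_{T+1}\subseteq Q(e,\mathcal S_Y)$, such that*
$$\mu\big((A\cap|e|)\setminus Q(e,\mathcal S_Y)\big)\le\mu(A)/T$$
*for every functional $\mu$ and every clopen $A\subseteq X$ belonging to $\mathcal S$.*

*Proof.* Index $f$ by pairs $(t,a)$, and put $e_{ab}=\bigcup_{t=1}^Tf_{(t,a),(t,b)}Q_t$. By (G1) and (G3), each point of $Q_{t+1}$ with first index $t$ is good for $e$. The set $A\cap(Q_t\setminus Q_{t+1})$ is a union of $f$-classes. So its points with first index $t$ carry the fraction $1/T$ of its measure. Sum over $t$. ∎

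*Proof of Proposition 5.1.* Denote the given test set by $\mathcal S_0$. Let $\mathcal S$ be obtained by adding the clopen sets $S\cdot A$, for $S\in\mathcal S_0$ and $A\in\mathcal A$. Put $J=1+|\mathcal A|$, and choose $T$ with $n|\mathcal S_0|J/T\le\delta/2$. We construct $J$ frames with disjoint supports, each by trimming.

For the first, apply Lemma 5.3 to $\mathcal S^{T+1}$ with height $nT$, and trim. By (G2), this already guarantees (1).

Now take each $A\in\mathcal A$ in turn. Let $Y$ be the complement of the supports chosen so far. Put $\mathcal W=(\mathcal S_Y)^T$ and $Y'=\mathcal W\cdot(A\cap Y)$, so that $\mu(Y')\le|\mathcal W|\mu(A)$. Proposition 4.1, applied to $G|_{Y'}$, gives an $nT$-frame $f$ in $Y'$ with
$$\mu(Y'\setminus Q(f,\mathcal W_{Y'}))\le\tfrac\delta2\mu(A)$$
for every functional. The inequality is automatic when $\mu(A)=\infty$ or $\mu(Y')=0$.

A good class meeting $A\cap Y$ lies in $A\cap Y$, by (G1). On that set, $W$ and $Y'WY'$ agree for all $W\in\mathcal W$. So such a class lies in $Q(f,\mathcal W)$. Trimming $f$ therefore gives an $n$-frame covering $A\cap Y$ up to measure $\delta\mu(A)/2$.

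Let $e$ be the union of the $J$ frames. Then $\mu(A\setminus|e|)\le\delta\mu(A)/2$ for all $A\in\mathcal A$. Define $N$ as in Lemma 4.2, with the $U_j$ equal to the supports. Since $\mathcal S\cdot N=\mathcal S_0\cdot N$, Lemma 5.4 gives
$$\mu(A\cap\mathcal S\cdot N)\le\sum_{S\in\mathcal S_0}\mu(N\cap S^{-1}\cdot A)\le\frac{|\mathcal S_0|J}T\mu(A).$$
Lemma 4.2 now gives (2). ∎

## 6. Absorbing the remainder

**Theorem 6.1.** *Let $G$ be as in §2. Suppose that $G$ is amenable and strongly effective, that no orbit has an isolated point, and that $\operatorname{Typ}(G)$ is almost unperforated. Then $C^*(G)$ is $\mathcal Z$-stable.*

*Proof.* The hypotheses pass to restrictions to compact open sets. The corresponding corners exhaust $C^*(G)$, so by (Q4) we may assume $X$ is compact.

We verify (Q3). Indicator functions of homogeneous bisections span a dense subalgebra. So fix $n$, a test set $\mathcal S$, a number $\varepsilon>0$, and an integer $T\ge\varepsilon^{-2}$.

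*Step 1: local patterns.* Take $\xi$ from (Q1) for $\bigcup\mathcal S$ with error $\varepsilon^2$, and put $\zeta=\xi^{1/2}$. Then
$$\sum_{r(g)=s(\gamma)}|\zeta(g)-\zeta(\gamma g)|^2\le\varepsilon^2\qquad\Big(\gamma\in\bigcup\mathcal S\Big).\tag{6.1}$$
Let $K=X\cup\bigcup_{S\in\mathcal S}S\operatorname{supp}\zeta$. Partition $X$ into nonempty clopen sets $P$ so small that:

- $KP$ is a disjoint union of homogeneous bisections $W_{P,i}$ with source $P$, on each of which $\zeta$ is constant;
- for $S\in\mathcal S$, the truth values of $SW_{P,i}y=\emptyset$ and $SW_{P,i}y=W_{P,j}y$ do not depend on $y\in P$.

By Lemma 5.2, choose full clopen sets $B_P\subseteq P$ with $r$ injective on $K\bigcup_PB_P$. Choose $m$ with $[P]\le m[B_P]$ for all $P$. Then choose $\delta>0$ with $\delta nm<1-\delta$.

*Step 2: the order zero map.* Let $\mathcal S_1$ be a test set containing $\mathcal S$ and all $P$, $B_P$ and $W_{P,i}$. Apply Proposition 5.1 to $\mathcal S_1^{T+1}$, with $\mathcal A$ consisting of all $P$ and $B_P$. For the resulting frame $e$, put
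$$Q_t=Q(e,\mathcal S_1^t),\qquad h=\frac1T\sum_{t=1}^T1_{Q_t}.$$
Let $\psi:M_n\to C^*(G)$ be the homomorphism $E_{ab}\mapsto1_{e_{ab}}$. The function $h$ is constant on classes, so it commutes with $\psi(M_n)$. Thus $\varphi=\psi(\cdot)h$ is completely positive, contractive and of order zero, with $\varphi(1)=h$.

For $S\in\mathcal S$, property (G3) gives $|h(x)-h(S\cdot x)|\le1/T$ on $s(S)$. Since $h$ is supported on good points, $[1_S,\psi(b)]h=0$. Hence
$$\|[1_S,\varphi(b)]\|\le\|b\|/T,\qquad\|[1_S,(1-h)^{1/2}]\|\le T^{-1/2}\le\varepsilon.\tag{6.2}$$

*Step 3: moving the bad set.* Put $E=X\setminus Q_{T+1}$ and $F_P=B_P\cap Q_{T+1}\cap e_{11}$. By (G1), $n[F_P]=[B_P\cap Q_{T+1}]$. By Proposition 5.1(1), $F_P$ is therefore full in $P$.

If a functional has $\mu(F_P)=1$, then $\mu(P)<\infty$ and $(1-\delta)\mu(B_P)\le n$. Consequently
$$\mu(E\cap P)\le\delta\mu(P)\le\frac{\delta mn}{1-\delta}<1.$$
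By (Q2) and almost unperforation, $[E\cap P]\le[F_P]$. So there is a bisection $\Theta$ with source $E$ that maps each $E\cap P$ into $F_P$.

*Step 4: averaging.* Define
$$w=\sum_{P,i}\zeta(W_{P,i})\,1_{W_{P,i}\Theta W_{P,i}^{-1}}.$$
For $g=W_{P,i}y$ with $y\in E$, write
$$g'=W_{P,i}(\Theta\cdot y),\qquad\tau(g)=g'\,(\Theta y)\,g^{-1}.$$
As a function on $G$, we have $w=\sum_{g\in KE}\zeta(g)1_{\{\tau(g)\}}$. By the choice of the sets $B_P$, the map $g\mapsto r(\tau(g))=r(g')$ is injective.

If $r$ is injective on the support of $u\in C_c(G)$, the convolution formula gives
$$u^*u\in C(X),\qquad u^*u(x)=\sum_{s(\gamma)=x}|u(\gamma)|^2.\tag{6.3}$$
Thus $w^*w(x)=\sum_{g\in xGE}\xi(g)\le1$. By (G3), $K\cdot Q_{T+1}\subseteq Q_T$, so equality holds for $x\notin Q_T$. By (G1) and (G3), every $r(g')$ lies in $Q_T\cap e_{11}$. Therefore $v=w(1-h)^{1/2}$ satisfies
$$v^*v=1-\varphi(1),\qquad\varphi(E_{11})v=v.$$

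It remains to estimate $[1_S,w]$ for $S\in\mathcal S$. Let $g\in KE$ with $\zeta(g)\ne0$. By Step 1, $Sg$ is defined exactly when $Sg'$ is. In that case $Sg\in KE$ and $(Sg)'=Sg'$, so $S\tau(g)=\tau(Sg)S$. Reindexing gives
$$1_Sw-w1_S=\sum_{g\in KE,\ r(g)\in r(S)}\big(\zeta(S^{-1}g)-\zeta(g)\big)1_{\{\tau(g)S\}}.$$
The arrows in this sum have distinct ranges. By (6.3) and (6.1), its norm is at most $\varepsilon$. With (6.2), this gives $\|[1_S,v]\|\le2\varepsilon$. So (Q3) applies. ∎

## 7. Higher-rank graphs

By [FMY], the Toeplitz algebra of $\Lambda$ is the $C^*$-algebra of the path groupoid. This groupoid is second countable, Hausdorff and ample. It is the union of the bisections
$$Z(\lambda,\mu)=\{(\lambda z,\ d(\lambda)-d(\mu),\ \mu z)\},\qquad s(\lambda)=s(\mu),$$
where $z$ ranges over the finite and infinite paths with range $s(\lambda)$.

By [S, Lemma 2.5], $C^*(\Lambda;\mathcal E)$ is the quotient of the Toeplitz algebra by the ideal generated by the projections $\prod_{\lambda\in E}(s_{r(E)}-s_\lambda s_\lambda^*)$, for $E\in\mathcal E$. These are indicator functions of compact open sets of units. Hence $C^*(\Lambda;\mathcal E)=C^*(G)$, where $G$ is the restriction of the path groupoid to a closed invariant set.

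The cocycle $c(x,p,y)=p$ induces the gauge action and has principal kernel. The groupoid $G$ is amenable by [S, Proposition 8.1] and (Q1).

*Proof of Theorem C.* A compact subset of $\ker c$ is covered by sets $Z(\lambda,\mu)$ with $d(\lambda)=d(\mu)$ and $\lambda,\mu$ in a finite set $F$. We have
$$Z(\lambda,\mu)Z(\sigma,\tau)=\bigcup_{(\alpha,\beta)\in\Lambda^{\min}(\mu,\sigma)}Z(\lambda\alpha,\tau\beta).$$
By [RSY, Lemma 3.2], we can enlarge $F$ to a finite set with the following property. It contains all these paths $\lambda\alpha,\tau\beta$ whenever $(\lambda,\mu)$ and $(\sigma,\tau)$ are pairs from $F$, each with equal degrees and equal sources. The union of the corresponding sets $Z(\lambda,\mu)\cap G$ is then a compact open subgroupoid. So $\ker c$ is AF, and Theorem 3.1 applies. ∎

*Proof of Theorem A.* Elementary algebras are not $\mathcal Z$-stable, so necessity follows from (Q4). For sufficiency, we check the two remaining hypotheses of Theorem 6.1.

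Suppose $G|_\Omega$ is not effective for some closed invariant $\Omega$. Then it has a nonempty bisection $L$ of isotropy arrows of constant nonzero degree. Represent $C^*(G|_\Omega)$ on $\ell^2(\Omega)$ by $1_S\delta_x=\delta_{S\cdot x}$. The kernel contains $1_{s(L)}-1_L$ but not $1_{s(L)}$. By hypothesis this kernel is gauge-invariant. Averaging $1_{s(L)}-1_L$ over $\mathbb T^k$ gives $1_{s(L)}$, a contradiction. So $G$ is strongly effective.

Suppose $x$ is isolated in its orbit. Then it is isolated in the orbit closure $\Omega$, and effectiveness of $G|_\Omega$ makes its isotropy trivial. So $1_{\{x\}}C^*(G|_\Omega)1_{\{x\}}=\mathbb C$, and $1_{\{x\}}$ generates an elementary ideal in a quotient of $A$. This is excluded.

Theorems C and 6.1 now show that $A$ is $\mathcal Z$-stable. ∎

*Proof of Corollary B.* Theorem A gives $\mathcal Z$-stability. A nonzero unital corner is simple, separable, nuclear and $\mathcal Z$-stable, and it satisfies the UCT by [S, Proposition 8.1]. These are the hypotheses of the classification theorem; see [STW, §1]. Such a corner has nuclear dimension at most one by [CETWW], and nuclear dimension is invariant under stable isomorphism. ∎

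**Example 7.1.** For $j\ge1$, let $I_j$ have $j2^j$ elements, and let $u_j$ be a $j$-cycle on $I_j$. Take vertices $v_j$, with blue edges $b^j_a$ and red edges $r^j_a$ from $v_{j+1}$ to $v_j$, for $a\in I_j$. The rules
$$b^j_a\,r^{j+1}_{a'}=r^j_a\,b^{j+1}_{u_{j+1}(a')}$$
define a $2$-graph. Its infinite paths at $v_1$ form the space $\prod_jI_j$. One shift deletes the first coordinate. The other also applies $u_j$ to each remaining coordinate.

A path therefore has trivial isotropy exactly when infinitely many of its coordinates lie on the cycles. Such paths are dense and the groupoid is minimal, so the algebra is simple. But these paths are null for the invariant uniform product measure, because $\sum2^{-j}<\infty$. Thus almost every path has nontrivial isotropy, which is the situation handled by Lemma 4.5.
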